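\documentclass[final,leqno]{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cal}{\mathsf C}
\newcommand{\Pp}{\mathsf P^+}
\newcommand{\Pm}{\mathsf P^-}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Removing the additional poles of boundary integral formulations in convolution quadrature methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The poles of the Laplace domain solution operator limit both the convergence of overresolved convolution quadrature (CQ) and the long-time decay of the computed wave. Boundary integral formulations add the eigenvalues of an interior problem to the physical scattering poles, and these additional poles often dominate. We show that they can be removed from the whole complex plane, for every Lipschitz obstacle in $\R^3$. We construct a formulation that is singular exactly at the scattering poles. Its Galerkin discretisation reduces to one algebraic Riccati equation in the usual boundary element matrices. The discrete problem is stable in the right half-plane on every mesh, and in every bounded set its poles converge to the scattering poles with the correct multiplicities. Hence the rate of convergence of overresolved CQ tends to the physical one. For smooth nontrapping obstacles, under a mesh condition, the fully discrete solution and its spatial error decay at every rate below the physical decay rate. The formulation is a semi-infinite system, and we prove that finite systems of the standard operators always have additional poles, even for a ball.
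\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded Lipschitz open set with boundary $\Gamma$ and connected exterior $\Omega^+:=\R^3\setminus\overline\Omega$. The wave scattered by the sound-soft obstacle $\Omega$ solves
\begin{equation}\label{eq:wave}
\begin{cases}
\partial_t^2u-\Delta u=0, & x\in\Omega^+,\\
u=\partial_tu=0, & x\in\Omega^+,\ t=0,\\
u=g, & x\in\Gamma.
\end{cases}
\end{equation}
A CQ method discretises \eqref{eq:wave} by a time-stepping rule with symbol $\gamma(z)$. The Z-transform then gives modified Helmholtz problems with frequencies $\omega=\gamma(z)/\Delta t$. The time steps are recovered from a Cauchy integral over $|z|=\lambda$ by a trapezoidal rule with $N_f$ nodes.

Betcke, Salles and \'Smigaj \cite{BSS} showed that the error of this last step behaves like $(\lambda/\lambda_U)^{N_f}$, where $\lambda_U$ is the radius of analyticity of the Laplace domain solution. For the wave itself, $\lambda_U$ depends only on the data and the scattering poles. A boundary integral equation, however, is also singular at the eigenvalues of an interior problem. These singularities cancel in the exact exterior field. They remain in the density, and in general the cancellation does not survive spatial discretisation. The conclusion of \cite{BSS} is that reducing the exterior problem to a bounded set introduces additional poles, which usually decide the rate of convergence.

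CQ for boundary integral equations goes back to Lubich \cite{Lubich} and rests on the estimates of Bamberger and Ha Duong \cite{BHD}; see also \cite{BanjaiSauter,LalienaSayas}. Epstein, Greengard and Hagstrom \cite{EGH} proposed the principle that the density should decay in time as fast as the wave. For smooth nontrapping obstacles they showed, using \cite{BSW}, that suitable combined formulations have a pole-free strip. Its width is limited by an interior impedance problem. For the computation of resonances one can separate the additional poles from the physical ones, for instance by moving them into the opposite half-plane \cite{MNN,SU}, but poles in that half-plane make time stepping unstable. Overdetermined systems, such as those in \cite{HMS}, suppress spurious resonances at a given frequency. Their least squares solutions are in general not analytic in $\omega$, and so do not define a causal scheme. The methods in \cite{BrunoSantana,Wilber} address the different difficulty of physical poles close to the axis.

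In this paper we remove the additional poles altogether. We give a formulation whose singular points are exactly the scattering poles (Theorem \ref{thm:chain}), and we prove that this property survives Galerkin discretisation (Theorems \ref{thm:resolved} and \ref{thm:poles}). The discrete problem satisfies an energy identity on every mesh (Theorem \ref{thm:passive}). It follows that the radius of analyticity of the fully discrete scheme converges to the physical one for every obstacle, trapping or not (Theorem \ref{thm:radius}). For smooth nontrapping obstacles we obtain the principle of \cite{EGH} for the fully discrete scheme, with constants independent of the time step (Theorem \ref{thm:decay}). To our knowledge no earlier boundary element method has these properties.

The idea is to let the fictitious field inside $\Omega$ radiate into a second copy of $\Omega^+$. That copy brings a new interior, which radiates into a third copy, and so on. Each interior is thereby completed to a copy of free space, which has no poles. This regrouping of an infinite sum is known in algebra as the Eilenberg swindle. We also use the positivity of the Calder\'on operator \cite{BLS}, a perturbation argument in the spirit of Schatz \cite{Schatz}, and the matrix sign function \cite{Roberts}.

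Section \ref{sec:laplace} collects the facts we need about the Laplace domain problem. Section \ref{sec:form} shows that finite formulations have additional poles and introduces the new formulation. Its Galerkin discretisation is analysed in Section \ref{sec:galerkin}, and the consequences for CQ are derived in Section \ref{sec:cq}. Section \ref{sec:conclusion} concludes.

\section{The Laplace domain problem and its scattering poles}\label{sec:laplace}

\subsection{The Calder\'on operator}
We consider $\omega^2u-\Delta u=0$ with $\omega\in\C$. Let $\mathcal S_\omega$ and $\mathcal K_\omega$ be the single and double layer potentials of the kernel $e^{-\omega|x-y|}/(4\pi|x-y|)$. Let $S_\omega$, $K_\omega$, $K'_\omega$ and $W_\omega$ be the single layer, double layer, adjoint double layer and hypersingular boundary operators; see \cite{McLean}. The normal $\nu$ points into $\Omega^+$, and $\tr^\pm u=(u,\partial_\nu u)$ are the exterior and interior Cauchy data. We write $\tr u$ when the two agree.

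For $\xi=(\phi,\psi)\in X:=H^{1/2}(\Gamma)\times H^{-1/2}(\Gamma)$, the potential $u_\omega[\xi]:=\mathcal K_\omega\phi-\mathcal S_\omega\psi$ satisfies
\begin{equation}\label{eq:jump}
\tr^\pm u_\omega[\xi]=(\Cal_\omega\pm\tfrac12)\xi,\qquad
\Cal_\omega:=\begin{bmatrix}K_\omega&-S_\omega\\-W_\omega&-K'_\omega\end{bmatrix}.
\end{equation}
The operators $\mathsf P^\pm_\omega:=\frac12\pm\Cal_\omega$ are complementary projections on $X$ and are entire in $\omega$. The range of $\Pm_\omega$ consists of the Cauchy data of the $H^1$ solutions in $\Omega$. For $\Re\omega>0$ the range of $\Pp_\omega$ consists of those of the $H^1$ solutions in $\Omega^+$.

Throughout, $\rho:=\max\{1,|\omega|\}$ and $\|u\|_{\rho,D}^2:=\|\nabla u\|_{L^2(D)}^2+\rho^2\|u\|_{L^2(D)}^2$. We denote by $\|\xi\|_\rho$ the norm on $X$ obtained from $(\|\phi\|_{H^{1/2}}^2+\rho\|\phi\|_{L^2}^2)^{1/2}$ on the first factor and its dual on the second. The same symbol is used for the induced norms of sequences and operators.

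Fix an open ball $B\supset\overline\Omega$ and a cutoff $\chi\in C_c^\infty(B)$ equal to one near $\overline\Omega$. With $D^-=\Omega$ and $D^+=B\cap\Omega^+$, the trace theorem takes the form
\begin{equation}\label{eq:trace}
\|\tr^\pm u\|_\rho\le C\big(\|u\|_{\rho,D^\pm}+\rho^{-1}\|\Delta u\|_{L^2(D^\pm)}\big).
\end{equation}
The constant is independent of $\rho$. This is seen in flattened charts, using the extension that multiplies the frequency $k$ by $e^{-t(|k|^2+\rho^2)^{1/2}}$ at height $t$.

Let $\langle\cdot,\cdot\rangle$ be the sesquilinear duality on $\Gamma$, and define the Hermitian form
\[
[\xi,\xi']_\omega:=\langle\psi,\omega\phi'\rangle+\langle\omega\phi,\psi'\rangle .
\]
It satisfies $|[\xi,\xi']_\omega|\le\rho\|\xi\|_\rho\|\xi'\|_\rho$, and $[\xi,\xi]_\omega=0$ if $\phi=0$. The next identity is that of \cite{BLS}.

\begin{lemma}\label{lem:energy}
Let $\Re\omega>0$, $u=u_\omega[\xi]$ and $\mathsf E(\xi):=\|u\|_{|\omega|,\R^3\setminus\Gamma}^2$. Then
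\begin{equation}\label{eq:energy}
\Re[\Cal_\omega\xi,\xi]_\omega=-\Re\omega\;\mathsf E(\xi),
\end{equation}
and $\mathsf E(\xi)>0$ for $\xi\ne0$. If $|\omega|\ge1$, then $\|\xi\|_\rho+\|\Pp_\omega\xi\|_\rho\le C\,\mathsf E(\xi)^{1/2}$.
\end{lemma}
\begin{proof}
Green's formula gives $[\tr^\pm u,\tr^\pm u]_\omega=\mp2\Re\omega\,\|u\|^2_{|\omega|}$, with the norm taken over the corresponding side of $\Gamma$. Subtract the two identities and use \eqref{eq:jump}. The other claims follow from $\xi=\tr^+u-\tr^-u$ and \eqref{eq:trace}.
\end{proof}

\subsection{Scattering poles}
Let $R_0(\omega)$ be convolution with the kernel above. For $F\in L^2$ supported in $\overline B$ and $\Re\omega\ge-M$, we have \cite[Theorem 3.1]{DZ}
\begin{equation}\label{eq:free}
\|R_0(\omega)F\|_{\rho,B}+\rho^{-1}\|R_0(\omega)F\|_{H^2(B)}\le C_M\|F\|_{L^2}.
\end{equation}
The inverse $R(\omega)$ of $\omega^2-\Delta$ in $\Omega^+$ with zero Dirichlet data continues meromorphically from $\Re\omega>0$ to $\C$, as a map from $L^2_{\rm comp}$ to $H^1_{\rm loc}$. Its poles are the \emph{scattering poles}, and they satisfy $\Re\omega<0$ \cite[Chapter 4]{DZ}. Away from them we set
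\[
r(\omega):=1+\sup\big\{\|R(\omega)F\|_{\rho,D^+}:\ \|F\|_{L^2}=1,\ \operatorname{supp}F\subset\overline{D^+}\big\}.
\]

Let $\Lambda(\omega):H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ be the exterior Dirichlet-to-Neumann map. It has the same poles as $R$. Indeed, if $v$ is $\chi$ times the exterior solution at $\omega=1$ with data $g$, then $\Lambda(\omega)g=\partial_\nu(v-R(\omega)(\omega^2-\Delta)v)$. Conversely, $RF=R_0F-u_\omega[(g,\Lambda g)]$ with $g=R_0F|_\Gamma$.

Write $F^+$ and $F^-$ for the parts of $F$ in $\Omega^+$ and $\Omega$. The following relations are clear for $\Re\omega>0$. By analytic continuation they hold whenever $\omega$ is not a scattering pole:
\begin{gather}
\ker\Pm=\operatorname{ran}\Pp=\{(g,\Lambda g):g\in H^{1/2}(\Gamma)\},\label{eq:graph}\\
\Pp\tr R_0F^+=0,\qquad\Pm\tr R_0F^-=0,\qquad\Pm\tr^+(R-R_0)F^+=0.\label{eq:sides}
\end{gather}
Multiplicities of singular points of analytic Fredholm families are understood in the sense of Gohberg and Sigal \cite{GS}. The multiplicity of a scattering pole is its multiplicity for $S_\omega$.

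We will compare the frequency $\omega$ with the real frequency $\rho$.

\begin{lemma}\label{lem:compare}
For each $\omega\in\C$ there is a linear map $\xi\mapsto F_\xi\in L^2(B)$ with
\[
(\Cal_\omega-\Cal_\rho)\xi=-\tr R_0(\omega)F_\xi,\qquad\|F_\xi\|_{L^2}\le C\rho\|\xi\|_\rho .
\]
Moreover, $\|\Cal_\rho\|_\rho\le C$, and $\|\Cal_\omega\|_\rho\le C_M\rho$ for $\Re\omega\ge-M$. The operator $\Cal_\omega-\Cal_1$ is compact on $X$.
\end{lemma}
\begin{proof}
Let $u=u_\rho[\xi]$. Lemma \ref{lem:energy} at the frequency $\rho$ gives $\|u\|_{\rho,\R^3\setminus\Gamma}+\|\Cal_\rho\xi\|_\rho\le C\|\xi\|_\rho$. Put
\[
F_\xi:=(\omega^2-\rho^2)\chi u-[\Delta,\chi]u .
\]
The function $\chi u$ has compact support, has the jump $\xi$, and solves $(\omega^2-\Delta)(\chi u)=F_\xi$ off $\Gamma$. Hence $\chi u=u_\omega[\xi]+R_0(\omega)F_\xi$, and taking traces gives the formula. The bound on $\Cal_\omega$ follows from \eqref{eq:trace} and \eqref{eq:free}. The formula also holds with $1$ in place of $\rho$, and $\tr:H^2(B)\to X$ is compact.
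\end{proof}

\section{Boundary integral formulations and their poles}\label{sec:form}

\subsection{Finite formulations}
We first explain why one has to leave the usual class of formulations. Let $\Omega$ be the unit ball. Call an operator \emph{elementary} if it is a finite sum of finite products of the following:
\begin{itemize}
\item the four boundary operators at frequencies $a\omega+b$ with $a\ge0$ and $b\in\C$;
\item factors $\omega$ and delays $e^{-\tau\omega}$ with $\tau\ge0$;
\item rotation invariant operators that do not depend on $\omega$.
\end{itemize}
A \emph{finite formulation} is a square matrix $\mathbb A(\omega)$ of elementary operators, invertible for large real $\omega$, such that $\Lambda=\mathbb B_0+\mathbb B_1\mathbb A^{-1}\mathbb B_2$ for these $\omega$, with matrices $\mathbb B_i$ of elementary operators. This includes the first kind, second kind and combined formulations of \cite{BSS}, and those of \cite{EGH} with constant coefficients.

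\begin{theorem}\label{thm:nogo}
Every finite formulation for the unit ball has a nontrivial kernel at infinitely many frequencies that are not scattering poles. They can be found in a region $|\Re\omega|\le C\log(2+|\omega|)$.
\end{theorem}
\begin{proof}
Let $i_\ell$ and $k_\ell$ be the modified spherical Bessel functions, normalised by
\[
k_\ell(\omega)=\frac{e^{-\omega}}{\omega}p_\ell(1/\omega),\qquad
i_\ell(\omega)=\frac{e^{\omega}p_\ell(-1/\omega)-(-1)^\ell e^{-\omega}p_\ell(1/\omega)}{2\omega},
\]
where $p_\ell$ is a polynomial of degree $\ell$ with $p_\ell(0)=1$. On spherical harmonics of degree $\ell$ we have $S=\omega i_\ell k_\ell$, $K=K'=\frac12\omega^2(i_\ell k_\ell)'$ and $W=-\omega^3i_\ell'k_\ell'$. Each has the form $r_1+r_2e^{-2\omega}$, with rational functions $r_1,r_2$ that are $\mathcal O(|\omega|)$ at infinity.

The determinant of $\mathbb A$ in degree $\ell$ is therefore a nonzero entire function
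\[
d_\ell(\omega)=\sum_\tau r_{\ell,\tau}(\omega)e^{-\tau\omega}.
\]
The sum is finite, and the $r_{\ell,\tau}$ are rational and $\mathcal O(|\omega|^\kappa)$ with $\kappa$ independent of $\ell$. In degree $\ell$ the map $\Lambda$ equals $\omega k_\ell'/k_\ell$. It has $\ell$ distinct poles, and $d_\ell$ must vanish at each of them.

Fix $\ell>\kappa$. If $d_\ell$ had finitely many zeros, Hadamard's theorem would give $d_\ell=p(\omega)e^{a\omega}$ with a polynomial $p$. Distinct exponentials are linearly independent over the rational functions, so $\deg p\le\kappa$. This contradicts $\ell>\kappa$. Thus $d_\ell$ has infinitely many zeros. For $|\Re\omega|>C\log(2+|\omega|)$ one term of the sum dominates the others, so there are no zeros there. The ball is nontrapping, so only finitely many scattering poles lie in the remaining region \cite[Section 4.6]{DZ}.
\end{proof}

\subsection{A formulation without additional poles}
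We return to a general obstacle. Given $g\in H^{1/2}(\Gamma)$, we seek a square summable sequence $\xi_j=(\phi_j,\psi_j)\in X$, $j\ge0$, such that
\begin{equation}\label{eq:chain}
\phi_0=g,\qquad\Pp_\omega\xi_{j+1}-\Pm_\omega\xi_j=0\quad(j\ge0).
\end{equation}
The associated operator is
\[
\A(\omega):\X\to\ell^2(X),\qquad(\A(\omega)\xi)_j:=\Pp_\omega\xi_{j+1}-\Pm_\omega\xi_j,
\]
where $\X:=\{\xi\in\ell^2(X):\phi_0=0\}$. It is entire in $\omega$. For $e\in X$ we write $\iota e:=(e,0,0,\dots)$. After subtracting $\iota(g,0)$, problem \eqref{eq:chain} becomes $\A\xi=\iota\Pm(g,0)$.

\begin{theorem}\label{thm:chain}
The operator $\A(\omega)$ is Fredholm for every $\omega\in\C$. Its singular points are exactly the scattering poles, with the same multiplicities. At every other frequency the solution of \eqref{eq:chain} is $\iota(g,\Lambda(\omega)g)$.
\end{theorem}
\begin{proof}
Since $\Pp$ and $\Pm$ are complementary projections, $\A\xi=f$ is equivalent to
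\begin{equation}\label{eq:inverse}
\Pm\xi_0=-\Pm f_0,\qquad\xi_j=\Pp f_{j-1}-\Pm f_j\quad(j\ge1).
\end{equation}
Suppose that $\omega$ is not a scattering pole, and write $\Pm f_0=(a,b)$. By \eqref{eq:graph}, the first equation has exactly one solution with $\phi_0=0$, namely $\xi_0=(0,\Lambda a-b)$. So $\A$ is invertible, and \eqref{eq:graph} also gives the solution of \eqref{eq:chain}. Conversely, $\Lambda g$ is a component of $\A^{-1}\iota\Pm(g,0)$, so $\Lambda$ is analytic wherever $\A$ is invertible.

For $\Re\omega<0$ the interior Dirichlet problem is well posed. The projection $\pi_D$ onto the first component therefore maps $\operatorname{ran}\Pm$ isomorphically onto $H^{1/2}(\Gamma)$. Hence
\[
f\mapsto\big(-\pi_D\Pm f_0,\ (\Pp f_{j-1}-\Pm f_j)_{j\ge1}\big)
\]
is an analytic family of isomorphisms. It maps $\A\xi$ to $(S_\omega\psi_0,\xi_1,\xi_2,\dots)$. Thus $\A$ is analytically equivalent to $S_\omega\oplus I$ in the left half-plane, which proves the remaining claims.
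\end{proof}

The unknowns $\xi_1,\xi_2,\dots$ vanish for the exact solution. They do not vanish after discretisation, where they carry away the part of the error that would otherwise excite the interior modes.

\section{Galerkin discretisation of the frequency domain problem}\label{sec:galerkin}
Let $V_h\subset H^{1/2}(\Gamma)$ be finite dimensional spaces. Let $Q$ be the $L^2$ orthogonal projection onto $V_h$, extended to $H^{-1/2}(\Gamma)$ by duality and applied componentwise to pairs and sequences. We assume that
\begin{equation}\label{eq:mesh}
\begin{gathered}
\|Q\phi\|_{H^{1/2}}\le C\|\phi\|_{H^{1/2}},\qquad\|\phi-Q\phi\|_{L^2}\le Ch^{1/2}\|\phi\|_{H^{1/2}},\\
\|\phi-Q\phi\|_{H^{1/2}}\le Ch^{\alpha}\|\phi\|_{H^{1/2+\alpha}} .
\end{gathered}
\end{equation}
Here $\alpha=1/2$ in general, and $\alpha=1$ is also allowed if $\Gamma$ is smooth. Continuous piecewise linear functions on quasi-uniform meshes satisfy \eqref{eq:mesh}, with $\alpha=1/2$ on polyhedra and $\alpha=1$ on smooth surfaces. On an arbitrary Lipschitz surface one may take the span of the Laplace--Beltrami eigenfunctions with eigenvalues at most $h^{-2}$.

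By duality and $(I-Q)^2=I-Q$, we obtain $\|Q\|_\rho\le C$ and
\begin{equation}\label{eq:approx}
\|(I-Q)\xi\|_\rho\le Ch^\alpha\|\xi\|_{H^{1/2+\alpha}\times H^{-1/2+\alpha}}\qquad\text{if }h\rho\le1.
\end{equation}
In particular $Q\to I$ strongly on $X$.

Put $X_h:=V_h\times V_h$, $\X_h:=Q\X$ and $\Cal_h:=Q\Cal_\omega|_{X_h}$. The Galerkin operator is $\A_h(\omega):=Q\A(\omega)|_{\X_h}$, which maps into $\ell^2(X_h)$. The discrete version of \eqref{eq:chain} is
\begin{equation}\label{eq:dchain}
\phi_0=Qg,\qquad(\tfrac12+\Cal_h)\xi_{j+1}-(\tfrac12-\Cal_h)\xi_j=0\quad(j\ge0).
\end{equation}
If $\A_h(\omega)$ is invertible, we define $\Lambda_h(\omega)g:=\psi_0$. The computed field is $u_\omega[(Qg,\Lambda_hg)]$, and it has no singularities other than those of $\Lambda_h$.

One operator describes both the solution and its error. Let $\pi_N$ be the projection onto the second component, and put
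\[
\mathcal E(\omega)e:=\pi_Ne+\pi_N\big(\A_h(\omega)^{-1}\iota Q\Pm_\omega e\big)_0,\qquad e\in X .
\]
Then $\mathcal E(Qg,0)=\Lambda_hg$ and $\mathcal E(0,\psi)=0$ for $\psi\in V_h$. Also $\mathcal E(g,\Lambda g)=\Lambda g$ by \eqref{eq:graph}. Therefore
\begin{equation}\label{eq:error}
\Lambda g-\Lambda_hg=\mathcal E\,(I-Q)(g,\Lambda g).
\end{equation}
Passing to unweighted norms costs at most a factor $C\rho$. So Lemma \ref{lem:compare} gives
\begin{equation}\label{eq:Ebound}
\|\mathcal E(\omega)\|_{X\to H^{-1/2}}\le C_M\rho^2\big(1+\|\A_h(\omega)^{-1}\|_\rho\big),\qquad\Re\omega\ge-M .
\end{equation}

\subsection{Reduction to a Riccati equation}
The infinite system \eqref{eq:dchain} can be solved without truncation. Let $E^+$ and $E^-$ be the spectral subspaces of the matrix $\Cal_h$ for the open right and left half-planes.

\begin{proposition}\label{prop:riccati}
The operator $\A_h(\omega)$ is invertible if and only if $\Cal_h$ has no eigenvalue on the imaginary axis and $E^+$ is the graph of a linear map $V_h\to V_h$. This map is $\Lambda_h|_{V_h}$.
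\end{proposition}
\begin{proof}
Suppose that $\Cal_hv=\zeta v$ with $\Re\zeta=0$. Then $\theta=(\frac12-\zeta)/(\frac12+\zeta)$ has modulus one. The sequence equal to $\theta^jv$ for $1\le j\le J$, and to zero otherwise, has norm $J^{1/2}\|v\|$. Its image under $\A_h$ stays bounded as $J\to\infty$, so $\A_h$ is not invertible.

If there is no such eigenvalue, we split $\A_h\xi=f$ along $X_h=E^+\oplus E^-$. On $E^-$ the matrix $(\frac12-\Cal_h)^{-1}(\frac12+\Cal_h)$ has spectral radius less than one. So $f$ determines the $E^-$ components of a square summable solution uniquely. On $E^+$ the matrix $(\frac12+\Cal_h)^{-1}(\frac12-\Cal_h)$ has spectral radius less than one. So there is exactly one square summable solution for each choice of the $E^+$ component of $\xi_0$. The condition on $\phi_0$ fixes this component uniquely for all $f$ if and only if $\pi_D:E^+\to V_h$ is bijective. For $f=0$ the $E^-$ components vanish, so $\xi_0\in E^+$.
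\end{proof}

Write $S_h$, $K_h$, $K_h'$ and $W_h$ for the Galerkin operators on $V_h$. The invariance of $E^+$ says that $\Lambda_h$ solves the algebraic Riccati equation
\begin{equation}\label{eq:riccati}
\Lambda_hS_h\Lambda_h-\Lambda_hK_h-K_h'\Lambda_h-W_h=0 .
\end{equation}
It is the solution for which $K_h-S_h\Lambda_h$ has its spectrum in the right half-plane.

\begin{remark}
Since $E^+=\ker(I-\operatorname{sign}\Cal_h)$, each frequency requires one matrix sign function of order $2\dim V_h$, or one ordered Schur decomposition. The test sequences in the proof, with arbitrary $|\theta|=1$, show that every eigenvalue of $\Cal_h$ satisfies
\[
\big|\,|\tfrac12+\zeta|-|\tfrac12-\zeta|\,\big|\ge\|\A_h^{-1}\|_\rho^{-1}.
\]
By the theorems below, the spectral gap that governs Newton's iteration for the sign function \cite{Roberts} is thus independent of $h$.
\end{remark}

\subsection{Stability in the right half-plane}
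No resolution of the frequency is needed for $\Re\omega>0$.

\begin{theorem}\label{thm:passive}
For every $h$ and every $\Re\omega>0$ the operator $\A_h(\omega)$ is invertible. The solution of \eqref{eq:dchain} satisfies
\begin{equation}\label{eq:passive}
-\Re\langle\Lambda_h(\omega)g,\omega g\rangle=\Re\omega\sum_{j\ge0}\mathsf E(\xi_j+\xi_{j+1})\ge0 .
\end{equation}
If also $|\omega|\ge1$, then $\|\A_h(\omega)^{-1}\|_\rho\le C|\omega|/\Re\omega$.
\end{theorem}
\begin{proof}
With $\sigma_j:=\xi_j+\xi_{j+1}$, the equations with right-hand side $f_j\in X_h$ read
\[
\tfrac12(\xi_{j+1}-\xi_j)+\Cal_h\sigma_j=f_j .
\]
Equivalently,
\begin{equation}\label{eq:recover}
\xi_j=(\tfrac12+\Cal_h)\sigma_j-f_j,\qquad\xi_{j+1}=(\tfrac12-\Cal_h)\sigma_j+f_j .
\end{equation}
We test with $\sigma_j$ and take real parts. The projection $Q$ drops out, and \eqref{eq:energy} gives
\begin{equation}\label{eq:telescope}
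\tfrac12[\xi_{j+1},\xi_{j+1}]_\omega-\tfrac12[\xi_j,\xi_j]_\omega=\Re\omega\;\mathsf E(\sigma_j)+\Re[f_j,\sigma_j]_\omega .
\end{equation}

By \eqref{eq:energy}, $\Cal_h$ has no imaginary eigenvalue. A nonzero $\xi_0\in E^+$ generates a solution with $f=0$ that decays as $j\to\infty$. It has $\sigma_0\neq0$ by \eqref{eq:recover}. Summing \eqref{eq:telescope} shows that $[\xi_0,\xi_0]_\omega<0$. A nonzero $\xi_0\in E^-$ generates a solution that decays as $j\to-\infty$, and in the same way $[\xi_0,\xi_0]_\omega>0$.

So neither $E^+$ nor $E^-$ contains a nonzero vector $(0,\psi)$, and both have dimension at most $\dim V_h$. Their dimensions add up to $2\dim V_h$, so $E^+$ is a graph. Proposition \ref{prop:riccati} gives invertibility, and summing \eqref{eq:telescope} gives \eqref{eq:passive}.

Finally, let $\A_h\xi=f$. Then $[\xi_0,\xi_0]_\omega=0$, so \eqref{eq:telescope} and Lemma \ref{lem:energy} yield
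\[
\Re\omega\sum_j\mathsf E(\sigma_j)\le C\rho\|f\|_\rho\Big(\sum_j\mathsf E(\sigma_j)\Big)^{1/2}.
\]
The bound follows from $\xi_j=Q\Pp\sigma_j-f_j$ and Lemma \ref{lem:energy}.
\end{proof}

\subsection{Poles of the discrete solution operator}
We now cross the imaginary axis. In this subsection the constants may depend on $M$. The key point is that the perturbation from $\rho$ to $\omega$ is expressed through $R_0$ and $R$ alone, with no interior solution operator.

\begin{lemma}\label{lem:N}
Let $\Re\omega\ge-M$, let $\omega$ not be a scattering pole, and let $h\rho\le1$. Then $\mathcal N:=I-\A(\omega)^{-1}\A(\rho)$ satisfies
\[
\|\mathcal N\|_\rho\le C\rho\,r(\omega),\qquad\|(I-Q)\mathcal N\|_\rho\le C(h\rho)^\alpha\rho\,r(\omega).
\]
\end{lemma}
\begin{proof}
Let $y=\mathcal N\xi$, and let $F_j$ be the function that Lemma \ref{lem:compare} associates with $\xi_j+\xi_{j+1}$. Then $(\A(\omega)y)_j=-\tr R_0F_j$. By \eqref{eq:inverse} and \eqref{eq:sides},
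\[
y_j=\tr^+w_j,\qquad w_0:=RF_0^+,\qquad w_j:=R_0(F_j^+-F_{j-1}^-)\quad(j\ge1).
\]
Put $a_j:=r(\omega)(\|F_j\|_{L^2}+\|F_{j-1}\|_{L^2})$, with $F_{-1}=0$. Then
\[
\Big(\sum_ja_j^2\Big)^{1/2}\le C\rho\,r(\omega)\|\xi\|_\rho,\qquad
\|w_j\|_{\rho,D^+}+\rho^{-1}\|\Delta w_j\|_{L^2(D^+)}\le Ca_j .
\]
With \eqref{eq:trace} this proves the first bound. In view of \eqref{eq:approx}, the second follows once we show that
\begin{equation}\label{eq:reg}
\|y_j\|_{H^{1/2+\alpha}\times H^{-1/2+\alpha}}\le C\rho^\alpha a_j .
\end{equation}

For $j\ge1$, \eqref{eq:free} gives $\|w_j\|_{H^1(B)}\le Ca_j$ and $\|w_j\|_{H^2(B)}\le C\rho a_j$. For $\alpha=1/2$, apply the inequality $\|v\|_{L^2(\Gamma)}^2\le C\|v\|_{L^2(B)}\|v\|_{H^1(B)}$ to $w_j$ and $\nabla w_j$. For $\alpha=1$, use the trace theorem in $H^2$.

For $j=0$ the function $v=\chi w_0$ lies in $H_0^1(D^+)$, with $\|\nabla v\|_{L^2}\le Ca_0$ and $\|\Delta v\|_{L^2}\le C\rho a_0$. For $\alpha=1/2$ we use the Rellich--Ne\v cas inequality for Lipschitz domains \cite[Chapter 5]{Necas},
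\[
\|\partial_\nu v\|_{L^2(\Gamma)}^2\le C\|\nabla v\|_{L^2}\big(\|\nabla v\|_{L^2}+\|\Delta v\|_{L^2}\big).
\]
For $\alpha=1$ we use $H^2$ regularity. This proves \eqref{eq:reg}.
\end{proof}

\begin{theorem}\label{thm:resolved}
For every $M$ there are $c_0,C>0$ with the following property. If $\Re\omega\ge-M$, $\omega$ is not a scattering pole, and
\begin{equation}\label{eq:resolved}
(h\rho)^\alpha\rho\,r(\omega)\le c_0,
\end{equation}
then $\A_h(\omega)$ is invertible and $\|\A_h(\omega)^{-1}\|_\rho\le C\rho\,r(\omega)$. Moreover,
\begin{equation}\label{eq:quasi}
\|\Lambda(\omega)g-\Lambda_h(\omega)g\|_{H^{-1/2}}\le C\rho^3r(\omega)\,\|(I-Q)(g,\Lambda(\omega)g)\|_X .
\end{equation}
\end{theorem}
\begin{proof}
We take $c_0\le1$, so that $h\rho\le1$. By Theorem \ref{thm:passive} at the frequency $\rho$, the operator $\Pi:=\A_h(\rho)^{-1}Q\A(\rho)$ is a projection of $\X$ onto $\X_h$ with $\|\Pi\|_\rho\le C$. Define on $\X$
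\begin{equation}\label{eq:L}
\mathcal L_h:=I-\Pi+\A_h(\rho)^{-1}Q\A(\omega).
\end{equation}
With respect to $\X=\X_h\oplus\ker\Pi$ this operator is block triangular. Its diagonal blocks are $\A_h(\rho)^{-1}\A_h(\omega)$ and $I$.

Since $I-\mathcal N=\A(\omega)^{-1}\A(\rho)$ and $(I-\Pi)Q=0$,
\[
\mathcal L_h(I-\mathcal N)=(I-\Pi)(I-\mathcal N)+\Pi=I-(I-\Pi)(I-Q)\mathcal N .
\]
For small $c_0$ the last term has norm at most $1/2$, by Lemma \ref{lem:N}. Hence $\mathcal L_h$ is invertible, and $\|\mathcal L_h^{-1}\|_\rho\le2\|I-\mathcal N\|_\rho\le C\rho\,r(\omega)$. It follows that $\A_h(\omega)^{-1}=\mathcal L_h^{-1}\A_h(\rho)^{-1}$ exists and satisfies the stated bound. Finally, \eqref{eq:quasi} follows from \eqref{eq:error} and \eqref{eq:Ebound}.
\end{proof}

Thus the discrete problem can be singular only where the frequency is poorly resolved or the physical resolvent is large. In bounded sets we can say more.

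\begin{theorem}\label{thm:poles}
Let $\mathcal D\subset\C$ be a closed disc with no scattering pole on its boundary. For all sufficiently small $h$, the operator $\A_h(\omega)$ is Fredholm on $\mathcal D$ and invertible on $\partial\mathcal D$. Its singular points in $\mathcal D$ have the same total multiplicity as the scattering poles in $\mathcal D$.
\end{theorem}
\begin{proof}
Define $\Pi$ and $\mathcal L_h(\omega)$ as in \eqref{eq:L}, but with the fixed frequency $1$ in place of $\rho$. Put $\mathcal L(\omega):=\A(1)^{-1}\A(\omega)$. These families are entire, and
\[
\mathcal L-\mathcal L_h=(I-\Pi)(I-Q)(\mathcal L-I).
\]
By \eqref{eq:inverse} and Lemma \ref{lem:compare}, $\mathcal L(\omega)-I$ is a banded operator matrix. It has finitely many distinct entries, each of which is compact and depends continuously on $\omega$. Since $Q\to I$ strongly, $\mathcal L_h\to\mathcal L$ in norm, uniformly on $\mathcal D$. In particular, $\mathcal L_h$ is Fredholm on $\mathcal D$ for small $h$.

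We now use the operator Rouch\'e theorem \cite{GS}. It states that two analytic Fredholm families on $\mathcal D$ have the same total multiplicity if the first is invertible on $\partial\mathcal D$ and $\|\mathcal L^{-1}(\mathcal L_h-\mathcal L)\|<1$ there. By the block triangular structure, $\mathcal L_h$ is analytically equivalent to $\A_h\oplus I$. Theorem \ref{thm:chain} completes the proof.
\end{proof}

Applying this to a large disc, and to small discs around the poles it contains, shows that the discrete poles converge to the scattering poles and to no other point of $\C$.

\section{Convergence of the convolution quadrature method}\label{sec:cq}
We treat multistep and Runge--Kutta schemes together. Let $\gamma(z)$ be an $m\times m$ matrix polynomial with the following properties.
\begin{itemize}
\item[(T1)] For $|z|\le1$ all eigenvalues of $\gamma(z)$ have positive real part, except for a simple eigenvalue $0$ of $\gamma(1)$.
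\item[(T2)] The eigenvalue $\mu(z)$ with $\mu(1)=0$ satisfies $\mu(e^{-w})=w+\mathcal O(w^2)$. For some integer $q\ge1$ and $c>0$, we have $\Re\mu(e^{-iy})\ge cy^{2q}$ for small real $y$.
\end{itemize}
These hold for backward Euler with $q=1$, for BDF-2 with $q=2$, and for the $m$-stage Radau IIa scheme with $q=m$; see Appendix \ref{app}.

Put $Z(z):=\gamma(z)/\Delta t$. For an analytic operator-valued function $F$ we define
\begin{equation}\label{eq:dunford}
F(Z):=\frac1{2\pi i}\oint(\omega-Z)^{-1}\otimes F(\omega)\,d\omega,
\end{equation}
where the contour surrounds the spectrum of $Z$. Then $F(Z(z))$ is analytic in $z$ wherever $F$ is analytic on that spectrum, whether or not $\gamma(z)$ is diagonalisable. In particular, the point $z=3\sqrt3-5$ for Radau IIa, whose role was left open in \cite{BSS}, causes no singularity.

Let $g_n$ be the vector of stage values of the data in the step starting at $t_n=n\Delta t$, and let $G(z)=\sum_ng_nz^n$. The time-discrete and the fully discrete Neumann data are defined by
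\[
\sum_n\psi_nz^n=\Lambda(Z(z))G(z),\qquad\sum_n\psi^h_nz^n=\Lambda_h(Z(z))G(z).
\]
The trapezoidal rule with $N_f$ nodes on $|z|=\lambda$ gives approximations $\psi_n^{h,N_f}$. If the last series converges absolutely on that circle, then \cite[Section 4]{BSS}
\begin{equation}\label{eq:alias}
\psi_n^{h,N_f}-\psi_n^h=\sum_{l\ge1}\lambda^{lN_f}\psi^h_{n+lN_f},\qquad0\le n<N_f .
\end{equation}

\subsection{The radius of analyticity}
Call $z$ \emph{resonant} if an eigenvalue of $Z(z)$ is a scattering pole. Let $\lambda_{\mathcal B}$ be the infimum of the moduli of the resonant points. This is the physical radius of \cite{BSS}. Let $\lambda_h$ be the radius of convergence of the Taylor series of $\Lambda_h(Z(z))$ at $z=0$.

\begin{theorem}\label{thm:radius}
For every Lipschitz obstacle and every $\Delta t>0$ we have $\lambda_h\ge1$ for all $h$, and
\[
\lim_{h\to0}\lambda_h=\lambda_{\mathcal B}.
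\]
\end{theorem}
\begin{proof}
The first claim follows from (T1) and Theorem \ref{thm:passive}. Note also that for $\Re p\le0$ the polynomial $\det(p-Z(z))$ is nonzero at $z=0$, so it has finitely many zeros. Hence the resonant points are discrete.

Let $\mathcal Z$ be a compact set without resonant points. The spectra of $Z(z)$, $z\in\mathcal Z$, form a compact set without scattering poles. We apply Theorem \ref{thm:resolved} on a neighbourhood of this set and use \eqref{eq:dunford}. For small $h$ the function $\Lambda_h(Z(z))$ is then analytic near $\mathcal Z$ and uniformly bounded on $\mathcal Z$, and it converges strongly to $\Lambda(Z(z))$. Taking discs for $\mathcal Z$ gives $\liminf\lambda_h\ge\lambda_{\mathcal B}$.

Suppose that $\lambda_h>\lambda'>\lambda_{\mathcal B}$ along a sequence $h\to0$. We may assume that the circle $|z|=\lambda'$ has no resonant points. By Theorems \ref{thm:passive} and \ref{thm:poles}, for small $h$ the function $\Lambda_h(Z(z))$ is analytic in $|z|\le\lambda'$ outside a finite set. It therefore agrees there with its Taylor series. It is uniformly bounded on the circle, and so also inside, by the maximum principle. Letting $h\to0$ shows that $\Lambda(Z(z))$ is bounded for $|z|<\lambda_{\mathcal B}$.

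Now let $z$ approach a resonant point of modulus $\lambda_{\mathcal B}$ from inside this disc. Some eigenvalue $\omega(z)$ of $Z(z)$ tends to a scattering pole. Testing on the corresponding eigenvector gives $\|\Lambda(Z(z))\|\ge\|\Lambda(\omega(z))\|\to\infty$, a contradiction.
\end{proof}

Let $\lambda_G$ be the radius of analyticity of the data. For $\lambda<\lambda'<\min\{\lambda_{\mathcal B},\lambda_G\}$ and all sufficiently small $h$, the error \eqref{eq:alias} is thus $\mathcal O((\lambda/\lambda')^{N_f})$. This is the rate that \cite{BSS} obtains for the problem without spatial discretisation.

\subsection{Decay rates uniform in the time step}
We now let $\Delta t$ and $h$ tend to zero together. Assume that for some $\beta_0>0$ and some integer $N\ge0$
\begin{equation}\label{eq:strip}
\text{there is no scattering pole in }\Re\omega\ge-\beta_0,\text{ and }r(\omega)\le C\rho^N\text{ there.}
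\end{equation}
For smooth nontrapping obstacles this holds with $N=0$ and with every $\beta_0$ smaller than the distance from the scattering poles to the imaginary axis; see \cite{MS} and \cite[Section 4.6]{DZ}. That distance is the physical decay rate. Condition \eqref{eq:strip} also holds, for some $\beta_0$ and $N$, for the trapping configurations of Ikawa \cite{Ikawa}.

The dissipation of the time-stepping rule moves high frequencies into the right half-plane, where no mesh condition is needed.

\begin{lemma}\label{lem:time}
Let $0<\beta<\beta_0$. There is $C_1$ such that, for small $\Delta t$ and $|z|\le e^{\beta\Delta t}$, the spectrum of $Z(z)$ lies in
\[
\Sigma:=\{\Re\omega\ge1\}\cup\{\Re\omega\ge-\beta_0,\ |\omega|\le C_1\Delta t^{-1+1/(2q)}\}.
\]
Moreover, $\|F(Z(z))\|\le C\sup_\Sigma\|F\|$ for every $F$ that is analytic near $\Sigma$.
\end{lemma}
\begin{proof}
Consider first $z=e^{-w}$ with $w=a+iy$, $|w|<\delta$ and $a\ge-\beta\Delta t$. By (T2),
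\[
\Re\mu(z)\ge a-C\delta|a|+cy^{2q}.
\]
Fix $\delta$ so small that $C\delta\le\min\{\frac12,\beta_0/\beta-1\}$. Then $\Re\mu\ge-\beta_0\Delta t$. If $\Re\mu\le\Delta t$, then $|a|+y^{2q}\le C\Delta t$, and hence $|\mu|\le C\Delta t^{1/(2q)}$. Thus $\mu/\Delta t\in\Sigma$. For small $\delta$ the spectral projection of $\mu$ is uniformly bounded, so its contribution to $F(Z)$ is at most $C\sup_\Sigma\|F\|$.

By (T1) and compactness, the other eigenvalues of $\gamma(z)$ have real part at least a fixed $c_1>0$, and for small $\delta$ they are uniformly separated from $\mu$. For the remaining $z$ in the disc, and small $\Delta t$, all eigenvalues have real part at least a fixed $c_2>0$. In both cases these eigenvalues are enclosed by a fixed contour in the open right half-plane on which the resolvent of $\gamma(z)$ is uniformly bounded. After division by $\Delta t$ this contour and its interior lie in $\{\Re\omega\ge1\}$, and \eqref{eq:dunford} gives the bound.
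\end{proof}

Let $\mathsf D$ be the difference operator on sequences with symbol $(1+\beta_0+Z(z))^{3+N}$. It is the CQ approximation of $(1+\beta_0+\partial_t)^{3+N}$.

\begin{theorem}\label{thm:decay}
Assume \eqref{eq:strip} and let $0<\beta<\beta_0$. There are $c,C>0$ such that the following holds whenever $\Delta t\le c$ and
\begin{equation}\label{eq:cfl}
h\le c\,\Delta t^{\kappa},\qquad\kappa:=\Big(1-\frac1{2q}\Big)\Big(1+\frac{1+N}{\alpha}\Big).
\end{equation}
We have $\lambda_h\ge e^{\beta\Delta t}$, and for all data
\begin{align}
\sum_ne^{2\beta t_n}\|\psi_n^h\|_{H^{-1/2}}^2&\le C\sum_ne^{2\beta t_n}\|(\mathsf Dg)_n\|_{H^{1/2}}^2,\label{eq:decay}\\
\sum_ne^{2\beta t_n}\|\psi_n-\psi_n^h\|_{H^{-1/2}}^2&\le C\sum_ne^{2\beta t_n}\|(I-Q)(\mathsf D(g,\psi))_n\|_X^2.\label{eq:relative}
\end{align}
If the right-hand side of \eqref{eq:decay} is finite, $0<\lambda\le1$ and $\theta:=\lambda e^{-\beta\Delta t}$, then
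\begin{equation}\label{eq:over}
\sum_{n<N_f}\|\psi_n^{h,N_f}-\psi_n^h\|_{H^{-1/2}}^2\le\frac{C\,\theta^{2N_f}}{1-\theta^{2N_f}}\sum_ne^{2\beta t_n}\|(\mathsf Dg)_n\|_{H^{1/2}}^2 .
\end{equation}
\end{theorem}
\begin{proof}
On the bounded part of $\Sigma$, conditions \eqref{eq:strip} and \eqref{eq:cfl} imply \eqref{eq:resolved} with $M=\beta_0$, provided that $c$ is small. On $\Re\omega\ge1$ we use Theorem \ref{thm:passive}. Hence $\A_h$ is invertible on $\Sigma$, with $\|\A_h^{-1}\|_\rho\le C\rho^{1+N}$. By \eqref{eq:Ebound} the function
\[
F(\omega):=(1+\beta_0+\omega)^{-3-N}\mathcal E(\omega)
\]
is analytic near $\Sigma$ and bounded on $\Sigma$, uniformly in $h$ and $\Delta t$.

By Lemma \ref{lem:time}, $F(Z(z))$ is analytic and uniformly bounded for $|z|\le e^{\beta\Delta t}$. This gives the bound on $\lambda_h$. By Parseval's identity on the circle $|z|=e^{\beta\Delta t}$, the discrete convolution with symbol $F(Z(z))$ is uniformly bounded in the $\ell^2$ norm with weights $e^{\beta t_n}$. This convolution maps $\mathsf D(Qg,0)$ to $\psi^h$. By \eqref{eq:error} it maps $(I-Q)\mathsf D(g,\psi)$ to $\psi-\psi^h$. This proves \eqref{eq:decay} and \eqref{eq:relative}.

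Finally, apply the Cauchy--Schwarz inequality to \eqref{eq:alias}, sum over $n<N_f$, and use \eqref{eq:decay} to obtain \eqref{eq:over}.
\end{proof}

\begin{remark}
For a smooth nontrapping obstacle and linear elements, $\beta$ can be any number below the physical decay rate. Condition \eqref{eq:cfl} then reads $h\le c\Delta t$ for backward Euler, and $h\le c\Delta t^{3/2}$ for BDF-2 and the two-stage Radau IIa scheme. Estimate \eqref{eq:relative} shows that the spatial error decays at this rate as well, so it does not leave a more slowly decaying tail behind the wave. Estimate \eqref{eq:over} allows $\lambda=1$, for which the inverse Z-transform does not amplify rounding errors.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
The additional poles found in \cite{BSS} are unavoidable for finite systems of the standard operators, but they are not a necessary consequence of reducing the problem to the boundary. If the linear boundary integral equation is replaced by the Riccati equation \eqref{eq:riccati}, the same Galerkin matrices give a scheme that is stable on every mesh and whose poles converge to the scattering poles alone. Under mesh refinement, the rate of convergence of overresolved CQ is then decided by the obstacle and the data.

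The results assume exact geometry and exact matrix entries, and we have not tested the method numerically. Each frequency needs a matrix sign function, which costs more than a single linear solve. For fixed $h$, singularities may remain at unresolved frequencies, although never in the open right half-plane. We do not claim that the mesh conditions are sharp. For Maxwell's equations the Calder\'on operators at two frequencies do not differ by a compact operator, so an extension would require a further argument.

\appendix
\section{The BDF and Radau IIa schemes}\label{app}
For backward Euler, $\gamma(z)=1-z$ and $\Re\gamma(e^{-iy})=1-\cos y$. For BDF-2, $\gamma(z)=\frac32-2z+\frac12z^2$ and $\Re\gamma(e^{-iy})=(1-\cos y)^2$. In both cases (T1) and (T2) follow from these formulas, the minimum principle and $\gamma'(1)=-1$.

For a Radau IIa scheme with Butcher matrix $A$ and weights $b^t=e_m^tA$, the symbol is
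\[
\gamma(z)=\Big(A+\frac z{1-z}\mathbf 1b^t\Big)^{-1}=A^{-1}(I-z\mathbf 1e_m^t).
\]
Its eigenvalues are the roots of $d(\mu)=z\,p(\mu)$, where $d(\mu)=\det(I-\mu A)$ and $p/d$ is the stability function. The latter is the $(m-1,m)$ Pad\'e approximant of the exponential. The polynomial $d$ has no zeros in $\Re\mu\le0$, and
\[
|d(iy)|^2-|p(iy)|^2=c_my^{2m},\qquad c_m>0;
\]
see \cite[Sections IV.4 and IV.5]{HW}. Hence $|p/d|<1$ on $\{\Re\mu\le0\}\setminus\{0\}$. Together with $(p/d)'(0)=1$, this gives (T1).

Near $z=1$ we have $\log(p/d)(\mu(e^{-w}))=w$, so $\mu(e^{-w})=w+\mathcal O(w^2)$. Taking real parts for $w=iy$ gives $\Re\mu(e^{-iy})=\frac12c_my^{2m}(1+o(1))$. This is (T2) with $q=m$.

\begin{thebibliography}{99}
\bibitem{BHD} A.~Bamberger and T.~Ha Duong, \emph{Formulation variationnelle espace-temps pour le calcul par potentiel retard\'e de la diffraction d'une onde acoustique (I)}, Math. Methods Appl. Sci., 8 (1986), pp.~405--435.
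\bibitem{BLS} L.~Banjai, C.~Lubich, and F.-J.~Sayas, \emph{Stable numerical coupling of exterior and interior problems for the wave equation}, Numer. Math., 129 (2015), pp.~611--646.
\bibitem{BanjaiSauter} L.~Banjai and S.~Sauter, \emph{Rapid solution of the wave equation in unbounded domains}, SIAM J. Numer. Anal., 47 (2008), pp.~227--249.
\bibitem{BSW} D.~Baskin, E.~A.~Spence, and J.~Wunsch, \emph{Sharp high-frequency estimates for the Helmholtz equation and applications to boundary integral equations}, SIAM J. Math. Anal., 48 (2016), pp.~229--267.
\bibitem{BSS} T.~Betcke, N.~Salles, and W.~\'Smigaj, \emph{Overresolving in the Laplace domain for convolution quadrature methods}, arXiv:1603.01761, 2016.
\bibitem{BrunoSantana} O.~P.~Bruno and M.~A.~Santana, \emph{Efficient time-domain scattering synthesis via frequency-domain singularity subtraction}, arXiv:2505.06189, 2025.
\bibitem{DZ} S.~Dyatlov and M.~Zworski, \emph{Mathematical Theory of Scattering Resonances}, AMS, 2019.
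\bibitem{EGH} C.~L.~Epstein, L.~Greengard, and T.~Hagstrom, \emph{On the stability of time-domain integral equations for acoustic wave propagation}, Discrete Contin. Dyn. Syst., 36 (2016), pp.~4367--4382.
\bibitem{GS} I.~C.~Gohberg and E.~I.~Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR Sb., 13 (1971), pp.~603--625.
\bibitem{HW} E.~Hairer and G.~Wanner, \emph{Solving Ordinary Differential Equations II}, 2nd ed., Springer, 1996.
\bibitem{HMS} R.~Hiptmair, A.~Moiola, and E.~A.~Spence, \emph{Spurious quasi-resonances in boundary integral equations for the Helmholtz transmission problem}, SIAM J. Appl. Math., 82 (2022), pp.~1446--1469.
\bibitem{Ikawa} M.~Ikawa, \emph{Decay of solutions of the wave equation in the exterior of several convex bodies}, Ann. Inst. Fourier, 38 (1988), pp.~113--146.
\bibitem{LalienaSayas} A.~R.~Laliena and F.-J.~Sayas, \emph{Theoretical aspects of the application of convolution quadrature to scattering of acoustic waves}, Numer. Math., 112 (2009), pp.~637--678.
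\bibitem{Lubich} C.~Lubich, \emph{On the multistep time discretization of linear initial-boundary value problems and their boundary integral equations}, Numer. Math., 67 (1994), pp.~365--389.
\bibitem{McLean} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.
\bibitem{MS} R.~B.~Melrose and J.~Sj\"ostrand, \emph{Singularities of boundary value problems. II}, Comm. Pure Appl. Math., 35 (1982), pp.~129--168.
\bibitem{MNN} R.~Misawa, K.~Niino, and N.~Nishimura, \emph{Boundary integral equations for calculating complex eigenvalues of transmission problems}, SIAM J. Appl. Math., 77 (2017), pp.~770--788.
\bibitem{Necas} J.~Ne\v cas, \emph{Direct Methods in the Theory of Elliptic Equations}, Springer, 2012.
\bibitem{Roberts} J.~D.~Roberts, \emph{Linear model reduction and solution of the algebraic Riccati equation by use of the sign function}, Internat. J. Control, 32 (1980), pp.~677--687.
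\bibitem{Schatz} A.~H.~Schatz, \emph{An observation concerning Ritz--Galerkin methods with indefinite bilinear forms}, Math. Comp., 28 (1974), pp.~959--962.
\bibitem{SU} O.~Steinbach and G.~Unger, \emph{Combined boundary integral equations for acoustic scattering-resonance problems}, Math. Methods Appl. Sci., 40 (2017), pp.~1516--1530.
\bibitem{Wilber} H.~Wilber, W.~Vaes, A.~Gopal, and G.~Martinsson, \emph{A time-frequency method for acoustic scattering with trapping}, arXiv:2506.15165, 2025.
\end{thebibliography}
\end{document}
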